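\documentclass[11pt]{article}
\usepackage[margin=23truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BV}{\mathbb{V}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bchi}{\bm{\chi}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\af}{\mathrm{af}}
\newcommand{\hT}{\widehat{T}}
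\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\QBG}{QBG}
\DeclareMathOperator{\ed}{end}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\down}{down}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dv}{div}
\newcommand{\bPar}{\overline{\mathrm{Par}}}

\title{\Large\bf A derived Chevalley formula for the quantum alcove model\\ with applications to quasi-map spaces and Demazure modules%
\footnote{Key words and phrases: quantum alcove model, semi-infinite flag manifold, quasi-map space, Frobenius splitting, level-zero Demazure module.\newline
Mathematics Subject Classification: Primary 14M15; Secondary 05E10, 17B67.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Chevalley formula of an arbitrary weight for a semi-infinite flag manifold is a signed sum over the quantum alcove model. Kouno, Lenart, and Naito conjectured that identities of this kind come from isomorphisms of signed crystals. We show that, in every simple type of rank at least two, the model need not carry any seminormal crystal structure. We then lift the identities in another way, in which the signs become cohomological degrees. To each alcove we attach a reflexive sheaf on each semi-infinite Richardson variety. The sheaves of two adjacent alcoves are related by a short exact sequence, whose third term is prescribed by the quantum Bruhat graph. This gives a Chevalley formula in the derived category, for every weight and every alcove path, and a corresponding lift of the character identity for level-zero Demazure modules. It also gives a vanishing theorem for arbitrary line bundles on Drinfeld's quasi-map spaces, with a bound independent of the degree of the quasi-maps.
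\end{abstract}

\section{Introduction.}

The quantum alcove model \cite{LL} associates to a weight $\lambda$, a $\lambda$-chain of roots $\Gamma$, and an element $w$ of the Weyl group $W$ a finite set $\CA(w,\Gamma)$ of admissible subsets. These index the terms of the Chevalley formula in the equivariant $K$-group of the semi-infinite flag manifold. The formula was found in \cite{KNS} for dominant $\lambda$, in \cite{NOS} for anti-dominant $\lambda$, and in \cite{LNS} in general.

In the general case an admissible subset $A$ contributes with a sign $(-1)^{n(A)}$, terms cancel, and the number of terms depends on $\Gamma$. Kouno, Lenart, and Naito \cite{KLN} related the models for different chains by signed bijections. From these they derived an identity for the graded characters of the Demazure submodules $V_x^-(\mu)$ of level-zero extremal weight modules. They asked for a structure underlying such identities, and proposed signed crystals \cite[Section~5.4]{KLN}.

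The purpose of this paper is to supply such a structure. It is homological. We say that an object $E$ of a triangulated category is \emph{built from} a finite family of objects if there are morphisms $0=E_0\to E_1\to\cdots\to E_s=E$ whose cones are the members of the family, each taken once. For elements $x\le y$ of the affine Weyl group, in the semi-infinite Bruhat order, let $\CQ(x,y)$ be the semi-infinite Richardson variety. This is a projective variety with an action of $\hT=T\times\BC^\times$, and it carries a line bundle $\CL_\lambda$ for each weight $\lambda$. Drinfeld's spaces of quasi-maps from $\mathbb{P}^1$ to the flag manifold are special cases. The remaining notation below is recalled in Section~\ref{sec:prelim}.

\begin{ithm}[Theorem~\ref{thm:chevalley}]\label{ithm:1}
Let $\lambda$ be any weight, $\Gamma$ a weakly reduced $\lambda$-chain, and $x=wt_\xi\le y$. For $A\in\CA(w,\Gamma)$ and $\bchi\in\bPar(\lambda)$, put
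\begin{equation}\label{eq:zeta}
z(A,\bchi):=\ed(A)t_{\xi+\down(A)+\iota(\bchi)},\qquad
\eta(A,\bchi):=\wt(A)-\bigl(\pair{\lambda}{\xi}+\height(A)+|\bchi|\bigr)\delta .
\end{equation}
In the bounded derived category of $\hT$-equivariant coherent sheaves on $\CQ(x,y)$, the line bundle $\CL_\lambda$ is built from the objects
\[
\CO_{\CQ(z(A,\bchi),y)}\otimes\BC_{-\eta(A,\bchi)}\,[-n(A)]\qquad\text{with } z(A,\bchi)\le y .
\]
\end{ithm}

The theorem comes from a statement about a single wall (Theorem~\ref{thm:wall}). We attach a sheaf to every alcove, and not only to every weight, so that each step of an alcove path becomes a short exact sequence. The tuples of partitions $\bchi$ arise because the sequence for the wall of a simple root can be applied again and again. The construction also applies to chains that are not weakly reduced.

An identity in $K$-theory controls only Euler characteristics. Its derived form controls the individual cohomology groups.

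\begin{ithm}[Theorem~\ref{thm:bott}]\label{ithm:2}
For all $x\le y$ and every weight $\lambda$,
\[
H^p(\CQ(x,y),\CL_\lambda)=0\qquad\text{for}\quad p>\sum_{\beta\in\Delta^+}\max\{0,\,-\pair{\lambda}{\beta^\vee}-1\}.
\]
In particular, if $\pair{\lambda}{\beta^\vee}\ge-1$ for all $\beta\in\Delta^+$, then $\CL_\lambda$ has no higher cohomology. In that case the character of $H^0$ is given by a cancellation-free sum over paths from $x$ to $y$.
\end{ithm}

The bound does not involve $x$ or $y$, although $\dim\CQ(x,y)$ is unbounded. The condition in the second assertion is the one that appears in Broer's work on cotangent bundles of flag manifolds \cite{Br}.

Global sections of the sheaves of dominant alcoves give modules over the Iwahori subgroup. These interpolate between the level-zero Demazure modules, and they lift the character identity of \cite{KLN}.

\begin{ithm}[Theorem~\ref{thm:modules} and Corollary~\ref{cor:modules}]\label{ithm:3}
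Let $\mu$ and $\mu+\lambda$ be dominant, let $\Gamma$ be a reduced $\lambda$-chain, and let $x=wt_\xi$. After truncation at any degree, $V_x^-(\mu+\lambda)$ is built from the objects $V^-_{z(A,\bchi)}(\mu)\otimes\BC_{\eta(A,\bchi)}[n(A)]$ in the derived category of Iwahori modules.
\end{ithm}

Finally, we show that crystals cannot play this role. The conjecture in \cite[Section~5.4]{KLN} asks for a crystal structure on $\CA(\Gamma)=\bigsqcup_{w\in W}\CA(w,\Gamma)$ for every reduced chain $\Gamma$. We understand crystals to be seminormal for the classical nodes, as they are in the dominant case.

\begin{ithm}[Theorem~\ref{thm:nocrystal}]\label{ithm:4}
For every simple Lie algebra of rank at least two, there are a weight $\lambda$ and a reduced $\lambda$-chain $\Gamma$ such that $\CA(\Gamma)$ has no seminormal crystal structure with weight function $\wt$.
\end{ithm}

We now discuss earlier work. For a dominant weight and a finite-dimensional flag manifold, filtrations underlying the Chevalley formula go back to Pittie--Ram \cite{PR} and Littelmann--Seshadri \cite{LS}; see also \cite{CFL}. Feigin--Makedonskyi \cite{FM} and Feigin--Makedonskyi--Orr \cite{FMO} used generators and relations to construct exact sequences of generalized Weyl modules, following a reduced expression of a translation. The sequences in Theorem~\ref{thm:modules} have the same shape as theirs, and we do not claim that shape as new. What we add is a construction by sheaves which covers all alcoves, dominant or not, and all semi-infinite Richardson varieties. Vanishing for dominant weights on these varieties is due to Braverman--Finkelberg \cite{BF} and Kato \cite{Ka}. Kato's Frobenius splitting is our main input. The realization of rounded-down divisors as summands of Frobenius direct images is familiar from toric geometry \cite{Th}.

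Two limitations should be stated. First, we do not determine the connecting morphisms in Theorem~\ref{ithm:1}. For a general weight we therefore obtain upper bounds for the cohomology, and not a full analogue of Bott's theorem. Second, our results concern multiplication by line bundles only. The structure constants of quantum $K$-theory are now known to have the predicted signs \cite{BCMP}, and the classical Schubert constants of type $A$ have a positive counting rule \cite{HY}. We do not obtain such a rule for quantum structure constants.

The paper is organized as follows. Section~\ref{sec:prelim} fixes notation and states the results that we quote. The sheaves are defined in Section~\ref{sec:main}, where the main results are stated; the proofs are in Section~\ref{sec:proofs}. Theorems~\ref{ithm:1}--\ref{ithm:4} are proved in Section~\ref{sec:appl}.

\section{Preliminaries.}\label{sec:prelim}

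\subsection{Basic notation.}
Let $\Fg$ be a complex simple Lie algebra, and $T$ a maximal torus of the corresponding simply connected group. We write $\Delta^+$ for the positive roots, and $\alpha_i$, $\varpi_i$ ($i\in I$) for the simple roots and fundamental weights. Let $P\supset P^+$ be the sets of weights and dominant weights, $Q^\vee$ the coroot lattice, and $\rho=\sum_i\varpi_i$. For a root $\beta$, write $\beta=\sgn(\beta)|\beta|$ with $|\beta|\in\Delta^+$.

The character group of $\hT=T\times\BC^\times$ is $P\oplus\BZ\delta$, and $\BC_\eta$ is the one-dimensional module of weight $\eta$. An element $x=wt_\xi$ of $W_{\af}=W\ltimes Q^\vee$ sends $\lambda\in P$ to $x\lambda=w\lambda-\pair{\lambda}{\xi}\delta$.

The hyperplanes $H_{\beta,m}=\{\nu\mid\pair{\nu}{\beta^\vee}=m\}$, $m\in\BZ$, cut $P\otimes\mathbb{R}$ into alcoves. For an alcove $C$ and $\beta\in\Delta^+$, put $m_\beta(C):=\lfloor\pair{\nu}{\beta^\vee}\rfloor$, where $\nu\in C$. The fundamental alcove $C_\circ$ is the one with $m_\beta(C_\circ)=0$ for all $\beta$. We call $C$ \emph{dominant} if $m_\beta(C)\ge0$ for all $\beta$. An \emph{alcove path} is a sequence of alcoves in which consecutive terms are adjacent. It is \emph{reduced} if it crosses no hyperplane twice.

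\subsection{The quantum Bruhat graph.}
The graph $\QBG(W)$ of \cite{BFP} has an edge $w\to ws_\beta$ with label $\beta\in\Delta^+$ in two cases. It is a \emph{Bruhat edge} if $\ell(ws_\beta)=\ell(w)+1$, and a \emph{quantum edge} if $\ell(ws_\beta)=\ell(w)+1-2\pair{\rho}{\beta^\vee}$.

Each such edge lifts to an edge $e\colon x\xrightarrow{\beta}x'$ starting at any $x=wt_\xi\in W_{\af}$. We attach to $e$ an affine root $\gamma_e$ as follows:
\[
(x',\gamma_e):=\begin{cases}(ws_\beta t_\xi,\ w\beta)&\text{for a Bruhat edge,}\\ (ws_\beta t_{\xi+\beta^\vee},\ w\beta+\delta)&\text{for a quantum edge.}\end{cases}
\]
Thus
\begin{equation}\label{eq:edge}
x\lambda-x'\lambda=\pair{\lambda}{\beta^\vee}\gamma_e\qquad(\lambda\in P).
\end{equation}
The lifted edges are the covering relations of the semi-infinite Bruhat order $\le$ (see \cite{INS}).

At most one edge with a given label starts at $x$, and there always is one if the label is a simple root. Comparing lengths shows that two consecutive edges can have the same label only if it is a simple root $\alpha_i$. In that case they lead from $x$ to $xt_{\alpha_i^\vee}$, and their affine roots add up to $\delta$.

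\subsection{The quantum alcove model.}
We follow \cite[Section~2.3]{KLN}. A \emph{$\lambda$-chain} $\Gamma=(\beta_1,\dots,\beta_r)$ records an alcove path $(C_\circ=A_0,\dots,A_r=C_\circ-\lambda)$ whose $j$-th step crosses $H_{\beta_j,-l_j}$ in the direction of $-\beta_j$. Put $\widetilde{l}_j:=\pair{\lambda}{\beta_j^\vee}-l_j$. The chain is \emph{reduced} if the path is. It is \emph{weakly reduced} if no simple root occurs in it together with its negative.

A subset $A=\{j_1<\dots<j_p\}$ belongs to $\CA(w,\Gamma)$ if $\QBG(W)$ contains a path $w=w_0\to w_1\to\dots\to w_p$ with labels $|\beta_{j_1}|,\dots,|\beta_{j_p}|$. Let $A^-\subset A$ correspond to the quantum edges of this path. Then
\[
\ed(A):=w_p,\quad n(A):=\#\{j\in A\mid\beta_j\notin\Delta^+\},\quad
\down(A):=\sum_{j\in A^-}|\beta_j|^\vee,\quad
\height(A):=\sum_{j\in A^-}\sgn(\beta_j)\widetilde{l}_j .
\]
Also $\wt(A):=-ws_{\beta_{j_1},-l_{j_1}}\cdots s_{\beta_{j_p},-l_{j_p}}(-\lambda)$, where $s_{\beta,m}$ is the reflection in $H_{\beta,m}$. Since $s_{\beta_j,-l_j}(-\lambda+\nu)=-\lambda+\widetilde{l}_j\beta_j+s_{\beta_j}\nu$, we have
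\begin{equation}\label{eq:wt}
\wt(A)=w\lambda-\sum_{k=1}^p\widetilde{l}_{j_k}\,w_{k-1}\beta_{j_k}.
\end{equation}

Finally, $\bPar(\lambda)$ is the set of tuples $\bchi=(\chi^{(i)})_{i\in I}$ of partitions such that $\chi^{(i)}$ has at most $\max\{0,\pair{\lambda}{\alpha_i^\vee}\}$ rows. The total number of boxes is $|\bchi|$, and $\iota(\bchi):=\sum_i\chi^{(i)}_1\alpha_i^\vee$.

\subsection{Semi-infinite Richardson varieties.}
For $\lambda\in P^+$, let $V_x^-(\lambda)$ and $V_x^+(\lambda)$ be the submodules of the level-zero extremal weight module generated from the extremal vector of weight $x\lambda$ by the negative and the positive part of the quantum affine algebra. We use the same symbols for their classical limits, which have the same graded characters. Let $\bI$ be the Iwahori subgroup, including loop rotation, whose roots are the negative affine roots.

The semi-infinite flag manifold has $\hT$-fixed points $p_x$ and $\bI$-orbits $\bO(x)=\bI p_x$, for $x\in W_{\af}$. The closure of $\bO(x)$ is $\bQ(x)=\bigsqcup_{z\ge x}\bO(z)$. We normalize the line bundles so that, for $\lambda\in P^+$, the space $R_x(\lambda)$ of $\hT$-finite sections of $\CL_\lambda$ on $\bQ(x)$ is the restricted dual of $V_x^-(\lambda)$ \cite{KNS}. This differs from the conventions of \cite{KNS} by a Chevalley involution. The homogeneous coordinate ring $R_x=\bigoplus_{\lambda\in P^+}R_x(\lambda)$ is a domain on which $\bI$ acts rationally.

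Let $\theta_{x,i}$ be the section of $\CL_{\varpi_i}$ dual to the extremal vector of weight $x\varpi_i$. For $\lambda\in P$, put $\theta_{x,\lambda}:=\prod_i\theta_{x,i}^{\pair{\lambda}{\alpha_i^\vee}}$. This is a rational section of $\CL_\lambda$ of weight $-x\lambda$. On $\bQ(x)$, it is fixed by the pro-unipotent radical of $\bI$, and $\theta_{x,\rho}$ is nonzero exactly on $\bO(x)$.

The \emph{semi-infinite Richardson variety} $\CQ(x,y)$ is the intersection of $\bQ(x)$ with the opposite Schubert variety of $y$. It is empty unless $x\le y$. The varieties $\CQ(e,w_\circ t_\xi)$ are Drinfeld's quasi-map spaces. A one-parameter subgroup of $\hT$ contracts $\CQ(x,y)^\circ:=\CQ(x,y)\cap\bO(x)$ to $p_x$. The complement of $\CQ(x,y)^\circ$ is the union of the $\CQ(x',y)$ over the edges $x\to x'$ with $x'\le y$.

\begin{thm}[\cite{Ka}]\label{thm:kato}
Let $x\le y$.
\begin{enumerate}
\item $\CQ(x,y)$ is an irreducible normal projective variety. Its dimension is the length of any directed path from $x$ to $y$.
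\item These varieties, their inclusions, and the $\CL_\lambda$ are defined over $\BZ[1/2]$. For $p\gg0$, the reduction of $\CQ(x,y)$ modulo $p$ satisfies \textup{(1)}, and it is Frobenius split compatibly with all the $\CQ(x',y')$ it contains.
\item For regular $\lambda\in P^+$, the bundle $\CL_\lambda$ is ample, and $H^0(\CQ(x,y),\CL_\lambda)$ is dual to $V_x^-(\lambda)\cap V_y^+(\lambda)$.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{INS,NS}]\label{thm:LS}
For regular $\lambda\in P^+$, the dimension of $V_x^-(\lambda)\cap V_y^+(\lambda)$ is the number of semi-infinite Lakshmibai--Seshadri paths of shape $\lambda$ with all directions in $[x,y]$. Such a path consists of a chain $x\le z_0<\dots<z_s\le y$ and rational numbers $0<a_1<\dots<a_s<1$. For each $k$, some directed path from $z_{k-1}$ to $z_k$ is required to have $a_k\pair{\lambda}{\beta^\vee}\in\BZ$ for all of its labels $\beta$.
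\end{thm}

\section{Sheaves attached to alcoves.}\label{sec:main}

We fix $y\in W_{\af}$ and write $X_x:=\CQ(x,y)$. Sheaves on $X_z$, for $z\ge x$, are regarded as sheaves on $X_x$.

\subsection{Crossing one wall.}

\begin{dfn}
For $x\le y$ and an alcove $C$, we define
\[
\CF_x(C):=\CO_{X_x}\Bigl(\sum_{x\xrightarrow{\beta}x',\ x'\le y}m_\beta(C)\,X_{x'}\Bigr).
\]
This is a $\hT$-equivariant reflexive subsheaf of the sheaf of rational functions on $X_x$. We set $\CF_x(C):=0$ if $x\not\le y$.
\end{dfn}

We have $\CF_x(C_\circ)=\CO_{X_x}$, and $\CF_x(-C_\circ)$ is the ideal sheaf of $\partial X_x:=X_x\setminus X_x^\circ$. Lemma~\ref{lem:div} below shows that multiplication by $\theta_{x,\lambda}$ gives an isomorphism
\begin{equation}\label{eq:line}
\CF_x(C_\circ+\lambda)\otimes\BC_{-x\lambda}\cong\CL_\lambda\qquad(\lambda\in P).
\end{equation}

\begin{thm}\label{thm:wall}
Let $C^-$ and $C^+$ be adjacent alcoves separated by $H_{\beta,m}$, where $\beta\in\Delta^+$ and $m_\beta(C^+)=m$. If no edge with label $\beta$ starts at $x$, then $\CF_x(C^-)=\CF_x(C^+)$. If $e\colon x\xrightarrow{\beta}x'$ is an edge, then there is an exact sequence of $\hT$-equivariant sheaves
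\begin{equation}\label{eq:wall}
0\longrightarrow\CF_x(C^-)\longrightarrow\CF_x(C^+)\xrightarrow{\ \res\ }\CF_{x'}(C^+)\otimes\BC_{m\gamma_e}\longrightarrow0 .
\end{equation}
\end{thm}

\begin{thm}\label{thm:vanish}
If $C$ is dominant, then $H^p(X_x,\CF_x(C))=0$ for all $p>0$.
\end{thm}

\subsection{Following an alcove path.}
Let $\Pi=(C_0,\dots,C_r)$ be any alcove path, and let its $j$-th step cross $H_{b_j,m_j}$, with $b_j\in\Delta^+$. We call this step \emph{downward} if $C_{j-1}$ is on the positive side of the hyperplane, and \emph{upward} otherwise.

\begin{dfn}
A \emph{$\Pi$-walk} $\bp$ from $x$ is a tuple $(k_1,\dots,k_r)$ of nonnegative integers with two properties. First, $k_j\le1$ at every upward step. Second, there is a directed path from $x$ consisting of $k_1$ edges with label $b_1$, then $k_2$ edges with label $b_2$, and so on.

We write $\ed(\bp)$ for the endpoint of this path, and $n(\bp)$ for the sum of the $k_j$ over the upward steps. We also put $\omega(\bp):=\sum_j\sum_e m_j\gamma_e$, where $e$ runs over the $k_j$ edges belonging to step $j$.
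\end{dfn}

Note that $k_j\ge2$ can occur only at a downward step for which $b_j$ is simple.

\begin{thm}\label{thm:tower}
The sheaf $\CF_x(C_0)$ is built from the objects
\[
\CF_{\ed(\bp)}(C_r)\otimes\BC_{\omega(\bp)}[-n(\bp)],
\]
where $\bp$ runs over the $\Pi$-walks from $x$ with $\ed(\bp)\le y$. If all steps are downward, these objects are the successive quotients of a filtration by subsheaves, whose smallest nonzero term is $\CF_x(C_r)$.
\end{thm}

\section{Proofs of main results.}\label{sec:proofs}

\subsection{The divisor of an extremal coordinate.}
Let $e\colon x\xrightarrow{\beta}x'$ be an edge with $x'\le y$. Remove from $X_x$ the zero locus of $\theta_{x',\rho}$ and all components of $\partial X_x$ other than $X_{x'}$. The resulting open set $U$ satisfies $U\cap\partial X_x=X_{x'}^\circ$. For $\lambda\in P$, consider the rational function
\[
u_\lambda:=\theta_{x,\lambda}/\theta_{x',\lambda}.
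\]
By \eqref{eq:edge} it has weight $-\pair{\lambda}{\beta^\vee}\gamma_e$. Its divisor on $U$ is a multiple of $X_{x'}^\circ$.

\begin{lem}\label{lem:div}
\begin{enumerate}
\item On $X_x$ we have $\dv\theta_{x,\lambda}=\sum_{x\xrightarrow{\beta}x',\,x'\le y}\pair{\lambda}{\beta^\vee}X_{x'}$.
\item If $\pair{\lambda}{\beta^\vee}=0$, then $u_\lambda$ is a unit on $U$. Its restriction to $X_{x'}^\circ$ is a nonzero constant independent of $y$.
\end{enumerate}
\end{lem}

\begin{proof}
The order $o_e(\lambda)$ of $\theta_{x,\lambda}$ along $X_{x'}$ is a linear function $P\to\BZ$, and $o_e(\rho)>0$.

Suppose that $\pair{\lambda}{\beta^\vee}=0$, so that $u_\lambda$ is $\hT$-invariant. The irreducible curve $\CQ(x,x')\subset X_x$ contains $p_x$ and $p_{x'}$. Hence its generic point lies in $U\cap X_x^\circ$, where $u_\lambda$ is a unit. The torus acts nontrivially on the curve, so $u_\lambda$ is a nonzero constant on it. If $o_e(\lambda)>0$, then $u_\lambda$ is regular on $U$ by normality and vanishes at $p_{x'}$, a contradiction. The same argument applies to $-\lambda$, so $o_e(\lambda)=0$.

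Thus $u_\lambda$ is an invariant unit on $U$. Since $X_{x'}^\circ$ contracts to $p_{x'}$, its restriction to $X_{x'}^\circ$ equals $u_\lambda(p_{x'})$, which is its constant value on the curve. This proves (2).

Coroots are primitive in $Q^\vee$. It follows that $o_e(\lambda)=\kappa_e\pair{\lambda}{\beta^\vee}$ for an integer $\kappa_e\ge1$. Let $d=\dim X_x$, and let $\lambda$ be regular dominant. We count the paths in Theorem~\ref{thm:LS} of shape $N\lambda$. A maximal chain of $[x,y]$ with labels $\beta_1,\dots,\beta_d$ contributes $N^d\prod_k\pair{\lambda}{\beta_k^\vee}/d!+O(N^{d-1})$, and any shorter chain contributes $O(N^{d-1})$. By Theorem~\ref{thm:kato}(3), the degree of $X_x$ with respect to $\CL_\lambda$ is therefore the sum of $\prod_k\pair{\lambda}{\beta_k^\vee}$ over the maximal chains. Hence
\[
\deg X_x=\sum_e\pair{\lambda}{\beta^\vee}\deg X_{x'},
\]
where $e\colon x\xrightarrow{\beta}x'$ runs over the edges with $x'\le y$. Intersecting with $\dv\theta_{x,\lambda}$ gives the same formula with the extra factors $\kappa_e$. So every $\kappa_e$ equals $1$.
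\end{proof}

Let $\nu\in P\otimes\mathbb{Q}$, and let $C$ be an alcove with $m_\beta(C)=\lfloor\pair{\nu}{\beta^\vee}\rfloor$ for all $\beta\in\Delta^+$. Choose $N\ge1$ with $N\nu\in P$. Since $X_x$ is normal, Lemma~\ref{lem:div}(1) gives the following criterion for a rational function $f$, on any open subset:
\begin{equation}\label{eq:criterion}
f\text{ is a section of }\CF_x(C)\iff f^N\theta_{x,N\nu}\text{ is a regular section of }\CL_{N\nu}.
\end{equation}
Indeed, an integer is at least $-\pair{\nu}{\beta^\vee}$ if and only if it is at least $-\lfloor\pair{\nu}{\beta^\vee}\rfloor$.

\subsection{The residue map.}\label{subsec:res}
We take the notation of Theorem~\ref{thm:wall}. If there is no edge $x\xrightarrow{\beta}x'$, or if $x'\not\le y$, the divisors defining $\CF_x(C^-)$ and $\CF_x(C^+)$ coincide and there is nothing to prove. So let $e\colon x\xrightarrow{\beta}x'$ be an edge with $x'\le y$.

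Choose $\zeta\in P$ with $\pair{\zeta}{\beta^\vee}=1$. By Lemma~\ref{lem:div}, the function $u:=u_\zeta$ is a local equation of $X_{x'}$, of weight $-\gamma_e$. For a local section $f$ of $\CF_x(C^+)$, define
\[
\res f:=(fu^m)|_{X_{x'}} .
\]
This is a rational function on $X_{x'}$. It vanishes if and only if $f$ is a section of $\CF_x(C^-)$.

Let $\nu$ be a rational point in the relative interior of the common facet of $C^-$ and $C^+$. Then $\lfloor\pair{\nu}{\alpha^\vee}\rfloor=m_\alpha(C^+)$ for all $\alpha\in\Delta^+$. Choose $N$ with $\lambda:=N\nu\in P$. Since $\pair{\lambda}{\beta^\vee}=Nm$, we have
\begin{equation}\label{eq:theta}
\theta_{x,\lambda}=u^{Nm}\,v\,\theta_{x',\lambda},\qquad v:=u_{\lambda-Nm\zeta}.
\end{equation}
By Lemma~\ref{lem:div}(2), $v$ restricts to a nonzero constant $c$ on $X_{x'}$. Therefore
\begin{equation}\label{eq:respower}
(f^N\theta_{x,\lambda})|_{X_{x'}}=c\,(\res f)^N\theta_{x',\lambda}.
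\end{equation}
Applying \eqref{eq:criterion} on $X_x$ and on $X_{x'}$, we see that $\res f$ is a section of $\CF_{x'}(C^+)$. The map $\res$ lowers weights by $m\gamma_e$. We thus obtain the sequence \eqref{eq:wall}, and it is exact except possibly at the last term.

\subsection{Proofs of Theorems~\ref{thm:wall} and \ref{thm:vanish}.}
It remains to prove that $\res$ is surjective, and that the cohomology vanishes for dominant alcoves.

For fixed $x$, $y$, and alcoves, these statements involve finitely many coherent sheaves and morphisms, all defined over some $\BZ[1/M]$. After enlarging $M$, we may assume that the sheaves are flat and that their formation commutes with passage to the fibers. We may also assume that Lemma~\ref{lem:div} and Theorem~\ref{thm:kato}(1), (2) hold in every closed fiber. By Nakayama's lemma and semicontinuity, it suffices to prove both statements in one fiber of characteristic $p\nmid M$.

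Let $q$ be a power of $p$, and let $\varphi$ be the corresponding iterate of the splitting in Theorem~\ref{thm:kato}(2). We regard $\varphi$ as an additive endomorphism of the function field of $X_x$. It preserves $\CO_{X_x}$ and the ideal of each component of $\partial X_x$, and
\[
\varphi(a^qb)=a\,\varphi(b),\qquad\varphi(1)=1 .
\]

\begin{lem}\label{lem:frob}
Let $\lambda\in P$ and $\nu=\lambda/q$. Let $C$ be an alcove with $m_\alpha(C)=\lfloor\pair{\nu}{\alpha^\vee}\rfloor$ for all $\alpha\in\Delta^+$. If $s$ is a regular section of $\CL_\lambda$ on an open set, then $\varphi(s/\theta_{x,\lambda})$ is a section of $\CF_x(C)$ there.
\end{lem}

\begin{proof}
The function $g=s/\theta_{x,\lambda}$ is regular off $\partial X_x$, and hence so is $\varphi(g)$. Let $D$ be the component of $\partial X_x$ given by an edge with label $\alpha$, and let $t$ be a uniformizer of $\CO_{X_x,D}$. Put $k=m_\alpha(C)$. Then $\ord_Dg\ge-q\pair{\nu}{\alpha^\vee}>-q(k+1)$, so $t^{q(k+1)}g\in t\,\CO_{X_x,D}$. By compatibility with $D$,
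\[
t^{k+1}\varphi(g)=\varphi(t^{q(k+1)}g)\in t\,\CO_{X_x,D}.
\]
Thus $\ord_D\varphi(g)\ge-k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wall}]
Since $m\zeta\in P\cap H_{\beta,m}$, the points of $P\otimes\BZ[1/p]$ are dense in $H_{\beta,m}$. We may therefore take $N=q$ to be a power of $p$ in Section~\ref{subsec:res}.

Let $V\subset X_x$ be affine open, and let $f'$ be a section of $\CF_{x'}(C^+)$ on $V\cap X_{x'}$. By \eqref{eq:criterion}, $c\,(f')^q\theta_{x',\lambda}$ is a regular section of $\CL_\lambda$ on $V\cap X_{x'}$. Extend it to a regular section $s$ on $V$, and put $f:=\varphi(s/\theta_{x,\lambda})$. By Lemma~\ref{lem:frob}, $f$ is a section of $\CF_x(C^+)$. By \eqref{eq:theta},
\[
fu^m=\varphi\bigl(u^{qm}s/\theta_{x,\lambda}\bigr)=\varphi\bigl(s/(v\,\theta_{x',\lambda})\bigr).
\]
The argument of $\varphi$ on the right is regular at the generic point of $X_{x'}$, and it restricts to $(f')^q$. The splitting induced by $\varphi$ on $X_{x'}$ sends $(f')^q$ to $f'$. Hence $\res f=f'$.
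\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanish}]
Choose $\nu=\lambda/q\in C$, with $\lambda\in P$ and $q$ a power of $p$. Then $\lambda$ is regular dominant. Let $F$ be the $q$-th power Frobenius morphism. By \eqref{eq:criterion}, $f\mapsto f^q\theta_{x,\lambda}$ defines a morphism $\CF_x(C)\to F_*\CL_\lambda$. By Lemma~\ref{lem:frob}, $s\mapsto\varphi(s/\theta_{x,\lambda})$ is a left inverse to it. So $\CF_x(C)$ is a direct summand of $F_*\CL_\lambda$. An ample line bundle on a Frobenius split projective variety has no higher cohomology \cite[Theorem~1.2.8]{BK}, and the theorem follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tower}.}
By the octahedral axiom, the relation ``built from'' is transitive. So it suffices to treat one step.

Suppose that the step is upward, so that $C_0=C^-$ and $C_1=C^+$. If there is an edge $e\colon x\xrightarrow{b_1}x'$, then \eqref{eq:wall} shows that $\CF_x(C_0)$ is built from $\CF_{x'}(C_1)\otimes\BC_{m_1\gamma_e}[-1]$ and $\CF_x(C_1)$. Otherwise $\CF_x(C_0)=\CF_x(C_1)$. These terms correspond to the walks with $k_1=1$ and $k_1=0$.

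Suppose that the step is downward, so that $C_0=C^+$ and $C_1=C^-$. Let $x=x_0\to x_1\to\dots\to x_s$ be the longest path in $[x,y]$ all of whose labels equal $b_1$. We apply Theorem~\ref{thm:wall} at $x_0,x_1,\dots,x_s$ in turn. This gives a filtration of $\CF_x(C_0)$ whose successive quotients are the sheaves $\CF_{x_k}(C_1)$, for $0\le k\le s$. The $k$-th quotient is twisted by $m_1$ times the sum of the affine roots of the first $k$ edges, and it corresponds to the walk with $k_1=k$. \qed

\section{Applications.}\label{sec:appl}

\subsection{The Chevalley formula in the derived category.}
For a $\lambda$-chain $\Gamma$ with alcove path $(A_0,\dots,A_r)$, put $\Pi(\Gamma):=(A_0+\lambda,\dots,A_r+\lambda)$. This path leads from $C_\circ+\lambda$ to $C_\circ$. Its $j$-th step has $b_j=|\beta_j|$ and $m_j=\sgn(\beta_j)\widetilde{l}_j$, and it is downward if and only if $\beta_j\in\Delta^+$.

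\begin{thm}\label{thm:chevalley}
Let $\Gamma$ be any $\lambda$-chain, and let $x=wt_\xi\le y$. Then $\CL_\lambda$ on $\CQ(x,y)$ is built from the objects
\[
\CO_{\CQ(\ed(\bp),y)}\otimes\BC_{\omega(\bp)-x\lambda}[-n(\bp)],
\]
where $\bp$ runs over the $\Pi(\Gamma)$-walks from $x$ with $\ed(\bp)\le y$.

If $\Gamma$ is weakly reduced, then the $\Pi(\Gamma)$-walks from $x$ are in bijection with $\CA(w,\Gamma)\times\bPar(\lambda)$. In the notation of \eqref{eq:zeta}, the bijection satisfies
\[
\ed(\bp)=z(A,\bchi),\qquad x\lambda-\omega(\bp)=\eta(A,\bchi),\qquad n(\bp)=n(A).
\]
\end{thm}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:tower} and \eqref{eq:line}.

For the second, write $k_j=2a_j+\epsilon_j$ with $\epsilon_j\in\{0,1\}$. Then $A:=\{j\mid\epsilon_j=1\}$ is an arbitrary element of $\CA(w,\Gamma)$. The integer $a_j\ge0$ is arbitrary if $\beta_j$ is a positive simple root, and is zero otherwise.

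Since $\Gamma$ is weakly reduced, $\alpha_i$ occurs exactly $\max\{0,\pair{\lambda}{\alpha_i^\vee}\}$ times. At these positions $\widetilde{l}_j$ takes each of the values $1,\dots,\pair{\lambda}{\alpha_i^\vee}$ once. Let $\chi^{(i)}$ be the partition having $a_j$ columns of length $\widetilde{l}_j$ for each such position $j$. This defines the bijection.

Each of the $a_j$ pairs of edges at such a position multiplies the endpoint by $t_{\alpha_i^\vee}$ and adds $\widetilde{l}_j\delta$ to $\omega(\bp)$. Together, these pairs contribute $t_{\iota(\bchi)}$ and $|\bchi|\delta$. By \eqref{eq:wt}, the edges indexed by $A$ contribute $w\lambda-\wt(A)+\height(A)\delta$ to $\omega(\bp)$. The three formulas follow.
\end{proof}

Passing to the Grothendieck group, we recover the Chevalley formula of \cite{LNS}, restricted to $\CQ(x,y)$. Two chains related by a Yang--Baxter transformation give two ways of building the same object.

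\subsection{Cohomology of line bundles.}

\begin{lem}\label{lem:acyclic}
The cohomology of $\CF_x(-C_\circ)$ vanishes in all degrees if $x<y$. If $x=y$, it is $\BC_0$ in degree zero.
\end{lem}

\begin{proof}
The case $x=y$ is clear. For $x<y$, we use induction on $\dim X_x$. A reduced alcove path from $C_\circ$ to $-C_\circ$ has only downward steps. By Theorem~\ref{thm:tower}, the quotient $\CO_{\partial X_x}=\CO_{X_x}/\CF_x(-C_\circ)$ is filtered by twists of sheaves $\CF_z(-C_\circ)$ with $x<z\le y$. By induction it has no higher cohomology.

The scheme $\partial X_x$ is reduced, and all of its components contain $p_y$. So $H^0(\CO_{\partial X_x})=\BC$. By Theorem~\ref{thm:vanish}, $\CO_{X_x}$ has no higher cohomology. Thus $\CO_{X_x}\to\CO_{\partial X_x}$ induces an isomorphism on all cohomology groups.
\end{proof}

\begin{thm}\label{thm:bott}
Let $\lambda\in P$, and let $\Pi$ be a reduced alcove path from $C_\circ+\lambda$ to $-C_\circ$.
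\begin{enumerate}
\item The multiplicity of the weight $-\eta$ in $H^p(\CQ(x,y),\CL_\lambda)$ is at most the number of $\Pi$-walks $\bp$ from $x$ with
\[
\ed(\bp)=y,\qquad n(\bp)=p,\qquad x\lambda-\omega(\bp)=\eta .
\]
The alternating sums over $p$ of these two numbers are equal.
\item $H^p(\CQ(x,y),\CL_\lambda)=0$ for $p>\sum_{\beta\in\Delta^+}\max\{0,-\pair{\lambda}{\beta^\vee}-1\}$.
\item Suppose that $\pair{\lambda}{\beta^\vee}\ge-1$ for all $\beta\in\Delta^+$. Then the character of $H^0(\CQ(x,y),\CL_\lambda)^*$ is $\sum_\bp e^{x\lambda-\omega(\bp)}$, summed over the $\Pi$-walks from $x$ to $y$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply $R\Gamma$ to Theorem~\ref{thm:tower}, and use \eqref{eq:line} and Lemma~\ref{lem:acyclic}. We find that $R\Gamma(\CL_\lambda)$ is built from the objects $\BC_{\omega(\bp)-x\lambda}[-n(\bp)]$ with $\ed(\bp)=y$. This gives (1).

Along $\Pi$, the integer $m_\beta$ moves monotonically from $\pair{\lambda}{\beta^\vee}$ to $-1$. So the sum in (2) is the number of upward steps, and it bounds $n(\bp)$. Parts (2) and (3) now follow from (1).
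\end{proof}

\begin{ex}
For $\Fg=\mathfrak{sl}_2$, the variety $\CQ(x,y)$ is a projective space $\mathbb{P}^d$. Let $\lambda=-k\varpi_1$ with $k\ge1$. Then $\Pi$ consists of $k-1$ upward steps. There are $\binom{k-1}{d}$ walks from $x$ to $y$, and all have $n(\bp)=d$. This is the dimension of $H^d(\mathbb{P}^d,\CO(-k))$. Taking $d=k-1$ shows that the bound in (2) is attained.
\end{ex}

\subsection{Level-zero Demazure modules.}
We now let $y$ vary, and write $\CF_{x,y}(C)$ for the sheaf on $\CQ(x,y)$. By \eqref{eq:criterion}, sections restrict from $\CQ(x,y')$ to $\CQ(x,y)$ when $x\le y\le y'$. For a dominant alcove $C$, put
\[
S_x(C):=\bigoplus_\eta\ \varprojlim_y\ H^0(\CQ(x,y),\CF_{x,y}(C))_\eta ,
\]
and let $\BV_x(C)$ be its restricted dual.

\begin{thm}\label{thm:modules}
For every dominant alcove $C$, the space $\BV_x(C)$ is a module over $\operatorname{Lie}\bI$. It has finite-dimensional weight spaces, and lies in $\delta$-degrees at most $0$. Moreover:
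\begin{enumerate}
\item $\BV_x(C_\circ+\mu)\cong V_x^-(\mu)\otimes\BC_{-x\mu}$ for all $\mu\in P^+$.
\item Let $C^-$ and $C^+$ be dominant alcoves as in Theorem~\ref{thm:wall}. If no edge with label $\beta$ starts at $x$, then $\BV_x(C^+)=\BV_x(C^-)$. If $e\colon x\xrightarrow{\beta}x'$ is an edge, then there is an exact sequence of modules
\[
0\longrightarrow\BV_{x'}(C^+)\otimes\BC_{-m\gamma_e}\longrightarrow\BV_x(C^+)\longrightarrow\BV_x(C^-)\longrightarrow0 .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $\lambda\in P^+$ be regular. The module $V_x^-(\lambda)$ is the union of its intersections with the $V_y^+(\lambda)$. By Theorem~\ref{thm:kato}(3), each weight space of $R_x(\lambda)$ is therefore the inverse limit of the corresponding weight spaces of $H^0(\CQ(x,y),\CL_\lambda)$.

For $\lambda$ sufficiently dominant, multiplication by $\theta_{x,\lambda}$ thus embeds $S_x(C)$ in $R_x(\lambda)$. This gives the assertions on weight spaces and degrees. It also identifies $S_x(C)$ with a subspace of the degree-zero part $S_x$ of $R_x[\theta_{x,\rho}^{-1}]$. For $\nu$ and $N$ as in \eqref{eq:criterion}, with $\nu$ regular dominant, we obtain
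\[
S_x(C)=\{f\in S_x\mid f^N\theta_{x,N\nu}\in R_x(N\nu)\}.
\]
The right-hand side is stable under $\bI$. This gives the module structure.

(1) By \eqref{eq:line}, we have $R_x(\mu)\subset S_x(C_\circ+\mu)\theta_{x,\mu}$. Conversely, let $s$ be a weight vector in the latter space. Then $sR_x(\rho)\subset R_x(\mu+\rho)$. The elements of $R_x(\rho)$ have no common zero on $\bQ(x)$, so $s$ is a regular section of $\CL_\mu$ on $\bQ(x)$. Hence $s\in R_x(\mu)$.

(2) By Theorem~\ref{thm:vanish}, the sequences \eqref{eq:wall} remain exact on global sections. They are compatible with restriction in $y$, since the function $u$ is. All terms are finite-dimensional, so exactness is preserved in the inverse limit.

It remains to show that $\res$ commutes with the pro-unipotent radical of $\bI$. For an element $g$ of this group, \eqref{eq:respower} gives $\res(gf)^N=(g\res f)^N$. So $\res(gf)$ and $g\res f$ differ by an $N$-th root of unity. The group acts on $f$ and $\res f$ through a connected algebraic quotient, so this root of unity is $1$. Dualizing gives the stated sequence.
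\end{proof}

For a weight module $M$ and an integer $D$, let $\tau_DM$ be the quotient of $M$ by the submodule of vectors of $\delta$-degree less than $-D$. The functor $\tau_D$ is exact.

\begin{cor}\label{cor:modules}
Let $\mu,\mu+\lambda\in P^+$, let $\Gamma$ be a reduced $\lambda$-chain, and let $x=wt_\xi$. For every $D$, the module $\tau_DV_x^-(\mu+\lambda)$ is built, in the bounded derived category of weight modules over $\operatorname{Lie}\bI$, from the objects
\[
\tau_D\bigl(V^-_{z(A,\bchi)}(\mu)\otimes\BC_{\eta(A,\bchi)}\bigr)[n(A)],\qquad(A,\bchi)\in\CA(w,\Gamma)\times\bPar(\lambda).
\]
Only finitely many of these objects are nonzero.
\end{cor}

\begin{proof}
The path $\Pi(\Gamma)+\mu$ is reduced and has dominant endpoints, so all of its alcoves are dominant. We repeat the proof of Theorem~\ref{thm:tower} along this path, using Theorem~\ref{thm:modules}(2).

A wall between two dominant alcoves has $m\ge1$. At a downward step through the wall of a simple root, every two applications of the exact sequence lower the degree by $m$. Hence the process stops after applying $\tau_D$.

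By \eqref{eq:edge}, translating the path by $\mu$ adds $x\mu-\ed(\bp)\mu$ to $\omega(\bp)$. This cancels the twists by $\mu$ in Theorem~\ref{thm:modules}(1). The bijection of Theorem~\ref{thm:chevalley} now gives the stated objects.
\end{proof}

Taking characters and letting $D\to\infty$ yields the identity of Chevalley type in \cite[Theorem~3]{KLN}.

\subsection{An obstruction to signed crystals.}
In a seminormal crystal, reflecting each $i$-string gives a bijection between the elements of weight $\eta$ and those of weight $s_i\eta$. The signs attached to the elements play no role in this. Theorem~\ref{ithm:4} therefore follows from the next count.

\begin{thm}\label{thm:nocrystal}
Suppose that $\Fg$ has rank at least two. Fix $i\in I$, and put $J:=I\setminus\{i\}$ and $\lambda:=\varpi_i-7\sum_{j\in J}\varpi_j$. There is a reduced $\lambda$-chain $\Gamma$ such that $\CA(\Gamma)$ has exactly $2|W_J|$ elements of weight $\lambda$, and exactly $2(|W|-|W_J|)$ elements of weight $s_i\lambda$. These two numbers are different.
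\end{thm}

\begin{proof}
The coefficients of a coroot in the simple coroots are at most $6$. Hence $\pair{\lambda}{\alpha_i^\vee}=1$, and $\pair{\lambda}{\beta^\vee}<0$ for all other $\beta\in\Delta^+$. In particular, $\lambda$ is regular.

Take a generic $\varepsilon\in C_\circ$ close to $0$. Let $\Gamma$ be the reduced chain of hyperplanes crossed by the segment from $\varepsilon$ to $\varepsilon-\lambda$. The $j$-th hyperplane contains $-t_j\lambda$, where $t_j:=l_j/\pair{\lambda}{\beta_j^\vee}$, and $0\le t_1\le\dots\le t_r\le1$. We have $t_j=0$ only for $j=1$, and $\beta_1=\alpha_i$. The roots with $t_j=1$ are the $-\beta$ with $\beta\in\Delta^+\setminus\{\alpha_i\}$. They occur in decreasing order of $\pair{\lambda}{\beta^\vee}/\pair{\varepsilon}{\beta^\vee}$. Ordering all of $\Delta^+$ in this way gives a reflection order $\prec$, whose least element is $\alpha_i$.

Let $A=\{j_1<\dots<j_p\}\in\CA(w,\Gamma)$. With the conventions $t_{j_0}=0$ and $t_{j_{p+1}}=1$, formula \eqref{eq:wt} becomes
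\[
\wt(A)=\sum_{k=0}^p(t_{j_{k+1}}-t_{j_k})\,w_k\lambda .
\]

Suppose that $t:=t_j$ lies strictly between $0$ and $1$ for some $j\in A$. Consider the product of the affine reflections indexed by the elements $j'\in A$ with $t_{j'}=t$. It is not the identity, because multiplying by it deletes letters from a reduced word. It fixes $-t\lambda$, so its linear part is nontrivial and moves the regular weight $\lambda$. Hence $\wt(A)$ is a convex combination involving at least two distinct points of $W\lambda$. It is therefore shorter than $\lambda$.

It follows that $\wt(A)\in W\lambda$ exactly when all $j\in A$ have $t_j\in\{0,1\}$. In that case $\wt(A)=v\lambda$, where $v=ws_i$ if $1\in A$, and $v=w$ otherwise. Both possibilities occur for every $v$. So the number of elements of $\CA(\Gamma)$ of weight $v\lambda$ is $2b(v)$, where $b(v)$ counts the $\prec$-increasing paths in $\QBG(W)$ that start at $v$ and avoid the label $\alpha_i$.

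By \cite[Theorem~6.4]{BFP}, there is a unique $\prec$-increasing path from the identity $e$ to each $w'\in W$, and it is lexicographically first among the shortest paths. The shortest paths from $e$ are the saturated Bruhat chains. Since $\alpha_i$ is the least label, the increasing path begins with $e\to s_i$ if and only if $w'\notin W_J$. Hence $b(e)=|W_J|$ and $b(s_i)=|W|-|W_J|$. Finally, $|W|/|W_J|\ge3$, because the root system is irreducible of rank at least two.
\end{proof}

\begin{rem}
The same count applies to a very small example in type $A_2$. For $\lambda=2\varpi_1-\varpi_2$ and $\Gamma=(\alpha_1,\alpha_1+\alpha_2,\alpha_1,-\alpha_2)$, the weight $\lambda$ occurs $8$ times in $\CA(\Gamma)$, while $s_1\lambda$ occurs $4$ times.
\end{rem}

\end{document}
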